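\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cov}{\mathrm{cov}(\mathcal{M})=\mathfrak{c}}

\begin{document}
\title{Perfect von Neumann Algebras and the Calkin Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\bf Abstract}
A $C^*$-algebra is called perfect if it can be recovered from its atomic representation by a continuity condition on the pure states. Injective von Neumann algebras are known to be perfect. Assuming the continuum hypothesis, or only $\cov$, we prove that every von Neumann algebra with separable predual is perfect. It follows that such an algebra cannot be a proper subalgebra of a $C^*$-algebra whose pure states it separates. We also show that, under the continuum hypothesis, the Calkin algebra is not perfect.\\[1ex]
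{\bf AMS Subject Classification No.:} 46L10, 46L30, 03E50
\end{quotation}

\section{Introduction}
A commutative unital $C^*$-algebra is the algebra of all continuous functions on its pure states. Shultz (\cite{sh}) studied the extent to which this remains true without commutativity, and called the algebras for which it does {\em perfect}. The notion is closely tied to the Stone--Weierstrass problem, since a perfect subalgebra that separates the pure states of a $C^*$-algebra is the whole algebra. Akemann \& Shultz (\cite{as}) developed the theory and determined the separable perfect algebras of type I. Akemann, Anderson \& Pedersen (\cite{aap}) completed the separable case by showing that a separable algebra which is not of type I is never perfect.

The definition is as follows. Let $A$ be a unital $C^*$-algebra, $P(A)$ its set of pure states with the weak$^*$ topology, and $z$ the central projection supporting the atomic part of $A^{**}$. Identify $A$ with $zA$, and put
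\[
A_c=\{b\in zA^{**}:\ b,\ b^*b,\ bb^*\mbox{ are continuous on }P(A)\}.
\]
This is a $C^*$-algebra containing $A$ (\cite{sh}), and $A$ is {\em perfect} if $A_c=A$.

The obstruction used in \cite{aap}, a nontrivial diffuse sequence, was found there to be largely a phenomenon of separable algebras. This leaves the question whether the familiar nonseparable algebras, namely von Neumann algebras and corona algebras, are perfect. Archbold (\cite{ar}) proved that injective $C^*$-algebras are. We know of no published answer for a noninjective factor, or for the Calkin algebra.

In this paper we answer the question under a set-theoretic hypothesis. We write $\cov$ for the statement that fewer than continuum many dense open subsets of a nonempty Polish space always have a common point. It follows from the continuum hypothesis, and also from Martin's axiom. Our results are these:
\begin{enumerate}
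\item if $\cov$, then every von Neumann algebra with separable predual is perfect (theorem~\ref{main});
\item if the continuum hypothesis holds, then the Calkin algebra is not perfect (theorem~\ref{calkin}).
\end{enumerate}
The first result covers all types, including type III$_1$ factors with no almost periodic state, which need the most work. We have not been able to remove the set-theoretic hypotheses, or the separability of the predual.

Several earlier ideas enter the proofs. Extending a representation along a maximal abelian subalgebra of its commutant goes back to Sakai (\cite{sa}); see also \cite{ab}. Our use of powers of a product of almost free unitaries is modelled on Popa's work on derivations into the compact operators (\cite{po2}). Purity is detected by excision (\cite{exc}), and pure states are built by transfinite recursion as in \cite{aw} and \cite{fa}. For modular theory and direct integrals we refer to \cite{ta}.

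\vspace{1ex}
{\bf Notations}. $M$ will be a von Neumann algebra with separable predual, $\vp$ a faithful normal state on it, $M_\vp$ its centralizer, and $\xi\in H=L^2(M)$ its canonical vector. The state $\vp$ is {\em lacunary} if $1$ is isolated in the spectrum of its modular operator $\Delta$. We write $\zeta x=Jx^*J\zeta$ and $[x,\zeta]=x\zeta-\zeta x$; thus $\xi x=\Delta^{1/2}x\xi$. The functional $x\mapsto\ip{x\zeta}{\zeta}$ on $M$ is denoted by $\om_\zeta$. Operators on $H$ also act on $L^2(M\otimes M_n)=H\otimes L^2(M_n)$, through the first factor. A vector $\zeta$ in this space is a {\em row} if $e\zeta=\zeta$ for some minimal projection $e\in M_n$. The commutant of $M$ on $eL^2(M\otimes M_n)$ is the right action of $M\otimes M_n$. A {\em partition} is a finite family of projections with sum $1$.

\vspace{1ex}
The following known results on centralizers will be needed.

\begin{thm}\label{known}
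{\rm 1.} A factor with separable predual, not of type {\rm I} or {\rm III}$_1$, has a lacunary faithful normal state $\vp$ such that $M_\vp$ is of type {\rm II}$_1$ and $M_\vp'\cap M\subseteq M_\vp$.

{\rm 2.} On a type {\rm III}$_1$ factor with separable predual, the faithful normal states with $M_\vp'\cap M=\mathbb{C}$ are norm dense in the normal states.

{\rm 3.} If $M_\vp'\cap M\subseteq M_\vp$, then $M_\vp$ contains a maximal abelian subalgebra of $M$, which can be chosen to contain a given projection of $M_\vp$.

{\rm 4.} If $M$ is not of type {\rm I} and $M_\vp'\cap M=\mathbb{C}$, then the ultrapower of $M_\vp$ contains a Haar unitary that is $*$-free from $M$ with respect to the ultrapower of $\vp$.
\end{thm}

Part 1 is elementary in type II, and follows from Connes' discrete decomposition (\cite{co}) in type III. By Haagerup (\cite{ha}, theorem~3.1), part 2 is equivalent to the triviality of the bicentralizer, which was proved by Houdayer \& Marrakchi (\cite{hm}, theorem~C); another proof is given in \cite{zh}. Part 3 is due to Popa (\cite{po1}, section~3), and its last clause follows by passing to corners. Part 4 is a special case of theorem~A of Houdayer \& Isono (\cite{hi}), which extends Popa's theorem for traces (\cite{po3}).

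\section{Extensions of representations}
Let $A$ be a unital $C^*$-algebra. By an {\em extension} of a unital representation of $A$ we mean a unital completely positive map $\Theta$, from $A_c$ to the operators on the same space, that agrees with it on $A$. Extensions exist by Arveson's theorem, and are $A$-bimodule maps. For a positive functional $\om$ on $A$ and a selfadjoint $c\in A_c$, put
\[
\overline{\om}(c)=\inf\{\om(a):a\in A,\ a\geq c\}.
\]
As a function of $\om$, this is positively homogeneous, superadditive and weak$^*$ upper semicontinuous.

\begin{lem}\label{env}
{\rm 1.} In any representation, $\overline{\om_\zeta}(c)=\max_\Theta\ip{\Theta(c)\zeta}{\zeta}$.

{\rm 2.} If $\om$ is pure, then $\overline{\om}(c)=\om(c)$.
\end{lem}
\prf 1. The inequality $\geq$ is clear. By the Hahn--Banach theorem, some positive extension of $\om_\zeta$ to $A_c$ takes the value $\overline{\om_\zeta}(c)$ at $c$. Compress its GNS representation to the cyclic subspace for $A$, identify this subspace with $\overline{A\zeta}$, and use any extension on the orthogonal complement.

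2. Given $\eps>0$, take an open neighbourhood $O$ of $\om$ in the state space such that $\psi(c)<\om(c)+\eps$ for all pure $\psi\in O$. No other state vanishes on all the positive elements annihilated by $\om$. Hence, by compactness, there is an $a\geq0$ with $\om(a)=0$ and $\psi(a)\geq1$ for $\psi\notin O$. Testing on pure states, we get $c\leq\om(c)+\eps+2\|c\|a$. Thus $\overline{\om}(c)\leq\om(c)+\eps$, while $\overline{\om}(c)\geq\om(c)$ is obvious.\qed

Fix a selfadjoint $b\in A_c$ with $\|b\|\leq1$, and define
\[
o(\om)=\overline{\om}(b)+\overline{\om}(-b),\qquad
\nu(\om)=\inf\{\overline{\om}(|b-a|^2):a\in A,\ \|a\|\leq2\}.
\]
Both functions are homogeneous, superadditive and upper semicontinuous, and $o$ vanishes on $P(A)$. Also $\nu(\om)\leq\om(1)$, and lemma~\ref{env} gives
\begin{equation}\label{lip}
|\nu(\om_\zeta)^{1/2}-\nu(\om_\eta)^{1/2}|\leq3\|\zeta-\eta\|.
\end{equation}

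\begin{lem}\label{fin}
If $\eta_1,\ldots,\eta_n$ are vectors in one irreducible representation $\pi$, then $\nu(\sum_k\om_{\eta_k})=0$.
\end{lem}
\prf By Kadison's transitivity theorem, some $a\in A$ with $\|a\|\leq2$ agrees with $b$ on all the $\eta_k$. Let $\Theta$ be an extension of the sum of $n$ copies of $\pi$. By lemma~\ref{env}, the positive operator $\Theta(|b-a|^2)$ annihilates each vector $(0,\ldots,\eta_k,\ldots,0)$, and hence their sum.\qed

\section{Pure limits of normal states}
In this section we give a criterion for a set of normal states of $M$ to have a pure state in its closure. It is the only place where $\cov$ is used directly.

\begin{dfn}
Let $x\in M$ be selfadjoint and $\eps>0$. An {\em $(x,\eps)$-projection} is a projection $p$ such that $\vp(p)\leq\eps$ and $\|p(x-\lambda)p\|\leq\eps$ for some real $\lambda$. For a positive normal functional $\om$, put
\[
\rho_{x,\eps}(\om)=\inf_p\om(1-p),\qquad \mu(\om,x)=\sup_{0\leq\psi\leq\om}|\psi(x)|,
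\]
where $p$ runs over the $(x,\eps)$-projections.
\end{dfn}

Notice that $\rho_{x,\eps}$ is homogeneous and is $1$-Lipschitz for the norm.

\begin{lem}\label{exc}
If $s$ is a projection with $\vp(s)\leq\eps/4$, then for every real $\lambda$,
\[
\rho_{x,\eps}(\om)\leq\frac{4}{\eps}\bigl(2\mu(\om,x-\lambda)+\om(1-s)\bigr).
\]
\end{lem}
\prf For selfadjoint $y$, the Hahn--Banach theorem gives
\[
\sup_{0\leq\psi\leq\om}\psi(y)=\inf\{\om(a):a\geq0,\ a\geq y\}.
\]
Applying this to $\pm(x-\lambda)$ and adding, we find for any $\delta>0$ an $a\geq0$ with $-a\leq x-\lambda\leq a$ and $\om(a)<2\mu(\om,x-\lambda)+\delta$. Let $p$ be the spectral projection of $a+1-s$ for $[0,\eps/4]$. Then $\|p(x-\lambda)p\|\leq\eps/4$ and $\|p\xi\|\leq\|s\xi\|+\|p(1-s)\|\leq\sqrt{\eps}$. Finally, $1-p\leq(4/\eps)(a+1-s)$.\qed

\begin{thm}\label{pure}
Assume $\cov$. Let $S$ be a nonempty set of normal states and $G:S\to[0,2]$ a function. Suppose that, for all selfadjoint $x\in M$ and all $\eps,\delta>0$, each $\om\in S$ is a finite convex combination $\sum t_j\om_j$ of elements of $S$ with
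\begin{equation}\label{split}
\sum t_jG(\om_j)>G(\om)-\delta,\qquad\sum t_j\rho_{x,\eps}(\om_j)<\delta.
\end{equation}
Then for every $c<\sup G$, the weak$^*$ closure of $\{\om\in S:G(\om)>c\}$ contains a pure state.
\end{thm}
\prf Let $c_0>c$ be a value of $G$. For a finite set $F\subseteq M_+$ and $\delta>0$, write
\[
S(F,\delta)=\{\om\in S:\ G(\om)>c_0-\delta,\ \om(d)<\delta\mbox{ for }d\in F\}.
\]
Call $D\subseteq M_+$ {\em admissible} if $S(F,\delta)\neq\emptyset$ for all finite $F\subseteq D$ and all $\delta$. We claim that if $D$ is admissible, $|D|<\mathfrak{c}$, $x=x^*$ and $0<\eps\leq1$, then there are $d\geq0$ and $\lambda\in\mathbb{R}$ such that $D\cup\{d\}$ is admissible and $|\psi(x)-\lambda|\leq4\eps$ for every state $\psi$ with $\psi(d)=0$.

Granting this, start with the empty set and treat the $\mathfrak{c}$ pairs $(x,1/k)$ by transfinite recursion. We obtain an admissible set on which at most one state vanishes. By compactness some state in the closure of $\{G>c\}$ vanishes on it, and by uniqueness this state is pure.

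To prove the claim, observe first that for any $\eps'>0$, each $S(F,\delta)$ with $F\subseteq D$ contains a state at which $\rho_{x,\eps'}<\delta$. Indeed, decompose an element of $S(F,\delta')$ as in (\ref{split}), with $\eps',\delta'$ in place of $\eps,\delta$. The indices for which $\rho_{x,\eps'}(\om_j)\geq\delta$, or $\om_j(d)\geq\delta$ for some $d\in F$, have total weight at most $(|F|+1)\delta'/\delta$. As $G$ is bounded, one of the other indices has $G(\om_j)>c_0-\delta$ when $\delta'$ is small.

Taking a cluster point of the scalars that occur, we find a $\lambda$ with the following property, where $x'=x-\lambda$. For all $F$ and $\delta$ there is a pair $(\om,p)$, with $p$ a projection, such that
\[
\|px'p\|\leq\eps,\qquad\om\in S(F,\delta),\qquad\om(1-p)<\delta,\qquad\vp(p)<\delta.
\]
The triples $(\om,G(\om),p\xi)$ satisfying the first condition lie in a separable metric space, and the other conditions are open. So the pairs can be drawn from one countable set, on which the first condition holds.

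Let $X$ be the space of sequences $(\om_n,p_n)_{n\geq1}$ from this set such that $\om_n(1-p_n)<2^{-n}$ and
\[
\om_m(k_{mn})<\eps^28^{-n}\quad(m<n),\qquad\mbox{where }k_{mn}=p_m(p_n+x'p_nx')p_m.
\]
Since $p\to0$ strongly when $\vp(p)\to0$, every finite initial segment can be continued, with the next state in any prescribed $S(F,\delta)$. Thus $X$ is a nonempty closed subset of a product of countable discrete spaces. For each finite $F\subseteq D$ and each $k$, the sequences with $\om_n\in S(F,1/k)$ for some $n\geq k$ form a dense open subset of $X$. Choose a sequence in all of these sets. Then $D\cup\{d\}$ is admissible whenever $\om_n(d)\to0$.

Let $f_m$ be the spectral projection for $[0,\eps^2]$ of $\sum_{n>m}4^nk_{mn}$, an element of the extended positive cone of $M$. Then $\om_m(1-f_m)\leq2^{-m}$, and the contractions $c_m=p_mf_m$ satisfy
\[
\|c_n^*c_m\|\leq\eps2^{-n},\qquad\|c_n^*x'c_m\|\leq\eps2^{-n}\qquad(m<n).
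\]
Therefore the row matrix $R=(c_1,c_2,\ldots)$ has $\|R\|^2\leq1+\eps$ and $\|R^*x'R\|\leq2\eps$. For $e=RR^*$ this gives $\|ex'e\|\leq4\eps$, and also $\|ec_m-c_mc_m^*c_m\|\to0$. If $\xi_m$ represents $\om_m$, then $c_m\xi_m-\xi_m$ and $c_m^*\xi_m-\xi_m$ tend to zero, and hence so does $e\xi_m-\xi_m$. Thus $d=(1-e)^2$ proves the claim.\qed

\section{Maximal abelian subalgebras}
From now until the end of section~\ref{s6} we assume $\cov$, and fix a selfadjoint contraction $b\in M_c$. Suppose that $M_\vp$ is of type II$_1$ and $M_\vp'\cap M\subseteq M_\vp$. Let $\cA\subseteq M_\vp$ be maximal abelian in $M$; it is necessarily diffuse. For $\zeta$ in a finite multiple of $H$ and a partition $\cP$ in $\cA$, put
\[
\nu(\zeta,\cP)=\sum_{q\in\cP}\nu(\om_{\zeta q}).
\]
By superadditivity, this decreases when $\cP$ is refined.

\begin{lem}\label{good}
For every $\zeta$, we have $\inf_\cP\nu(\zeta,\cP)=0$.
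\end{lem}
\prf By (\ref{lip}) we may assume that $\zeta=(y_1\xi,\ldots,y_n\xi)$ with $y_k\in M$. Fix a nonzero projection $e\in\cA$. Let $S$ consist of the states $\vp_q=\om_{q\xi}/\vp(q)$, where $q\leq e$ is a nonzero projection in $\cA$, and let $G=1$.

If $q=\sum q_i$ in $\cA$, then $\om_{q\xi}=\sum\om_{q_i\xi}$. A positive functional dominated by $\om_{q_i\xi}$ has the form $\ip{\,\cdot\,q_i\xi}{q_i\xi r}$ with $0\leq r\leq1$. Hence
\[
\sum_i\mu(\om_{q_i\xi},x-\lambda_i)\leq\sum_i\|q_i(x-\lambda_i)q_i\xi\|\,\|q_i\xi\|\leq\Bigl\|\sum_iq_i(x-\lambda_i)q_i\xi\Bigr\|.
\]
As the $q_i$ are refined, $\sum q_ixq_i$ converges strongly to an element of $\cA'\cap M=\cA$. So the right side can be made arbitrarily small, with all $\vp(q_i)\leq\eps/4$. Lemma~\ref{exc}, with $s=q_i$, now gives (\ref{split}). Therefore the closure of $S$ contains a pure state.

The function $\om\mapsto\nu(\sum_k\om(y_k^*\cdot y_k))$ is upper semicontinuous, and vanishes on pure states by lemma~\ref{fin}. Its value at $\vp_q$ is $\nu(\om_{\zeta q})/\vp(q)$. Thus, given $\delta>0$, every nonzero projection of $\cA$ dominates a projection $q\in\cA$ with $\nu(\om_{\zeta q})<\delta\vp(q)$. A maximal orthogonal family of such projections has sum $1$. Keep finitely many of them, and use $\nu(\om)\leq\om(1)$ for the sum of the rest.\qed

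\begin{prop}\label{T}
There is exactly one operator $T$ on $H$ that commutes with the right action of $\cA$ and has the form $\Theta(b)$ for an extension $\Theta$.
\end{prop}
\prf The unitaries of $\cA$, acting on the right, act by conjugation on the compact convex set of extensions. The Markov--Kakutani theorem gives a fixed point. For any extension, the Schwarz inequality shows that
\begin{equation}\label{schw}
a,d\in M,\quad |b-a|^2\leq d\quad\Longrightarrow\quad|\Theta(b)-a|^2\leq d.
\end{equation}
So if $T$ and $T'$ are as in the statement, then
\[
\|(T-T')\zeta\|^2=\sum_{q\in\cP}\|(T-T')\zeta q\|^2\leq4\nu(\zeta,\cP),
\]
and lemma~\ref{good} gives $T=T'$.\qed

Our aim is to show that $T\in M$. The failure of $T$ to commute with a right unitary $U$ will be measured by
\[
\Gamma(\zeta,U)=\ip{T(\zeta U)}{\zeta U}-\ip{T\zeta}{\zeta}.
\]
Since $\om_{\zeta U}=\om_\zeta$, lemma~\ref{env} gives
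\begin{equation}\label{gap}
\Gamma(\zeta,U)\leq o(\om_\zeta).
\end{equation}

\section{Almost centralizing unitaries}
The unitary $U$ may be far from the centralizer. The next lemma corrects this in a matrix amplification, at the cost of representing $\zeta$ by an operator of large norm. The two rates in its conclusion are what will matter.

\begin{lem}\label{amp}
Let $N$ be a von Neumann algebra with a faithful normal state $\vp_N$. Let $\zeta\in L^2(N)$, let $U\in N$ be unitary, and let $\delta>0$. Then for every $m$ there are a faithful state $\psi_m$ on $M_m$ with density matrix $D_m$, a minimal projection $P_m\in M_m$ and a unitary $U_m\in N\otimes M_m$ such that
\[
\|(\zeta\otimes P_m)U_m-\zeta U\otimes P_m\|<\delta,\qquad\|D_m^{-1}\|=O(m),\qquad\|[U_m,\xi_m]\|=O(1/m).
\]
Here $\xi_m$ is the canonical vector of $\vp_N\otimes\psi_m$, and $L^2(M_m)$ carries the Hilbert--Schmidt norm.
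\end{lem}
\prf Let $F_a(t)=2\sin^2(at/2)/(\pi at^2)$ be the Fej\'er kernel, whose Fourier transform is $(1-|s|/a)_+$. Fix $L>0$ and put $a=L/m$. Let $D_m$ be proportional to $\mathrm{diag}(e^{a},\ldots,e^{ma})$, so that $\|D_m^{-1}\|\leq me^L$. Let $P=P_m$ have all its entries equal to $1/m$. With $\sigma$ the modular group of $\vp_N$, define
\[
\Lambda(x)=m\int F_a(t)\,\sigma_t(x)\otimes D_m^{it}PD_m^{-it}\,dt,\qquad x\in N.
\]
This map is completely positive, and computing matrix entries shows that $\Lambda(1)=1$. Since $mF_a(t)\,|m^{-1}\sum_je^{ijat}|^2=F_L(t)$, we also have
\[
(1\otimes P)\Lambda(x)(1\otimes P)=x_L\otimes P,\qquad\mbox{where }x_L=\int F_L(t)\sigma_t(x)\,dt.
\]
Write $U=e^{ih}$ with $h=h^*$, and put $U_m=e^{i\Lambda(h)}$. From $\Lambda(h)^2\leq\Lambda(h^2)$ we get, for any $\eta\in L^2(N)$,
\[
\|(\eta\otimes P)\Lambda(h)-\eta h\otimes P\|^2\leq\ip{\eta(h^2)_L}{\eta}-2\,\mathrm{Re}\ip{\eta h_L}{\eta h}+\|\eta h\|^2.
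\]
The right side does not depend on $m$, and tends to $0$ as $L\to\infty$. Apply this to $\eta=\zeta e^{ith}$, $0\leq t\leq1$. Duhamel's formula then gives the first assertion, for a fixed large $L$.

Finally, $\Lambda(h)\xi_m$ lies in the spectral subspace of $\log\Delta$ for $[-a,a]$, where $\Delta$ is the modular operator of $\vp_N\otimes\psi_m$. Therefore
\[
\|[U_m,\xi_m]\|\leq\|[\Lambda(h),\xi_m]\|=\|(1-\Delta^{1/2})\Lambda(h)\xi_m\|\leq(e^{L/2m}-1)\|h\|.
\]
\qed

Keeping the assumptions of the previous section, we now restrict ourselves to two cases.
\begin{itemize}
\item[(A)] The state $\vp$ is lacunary. Here we only allow $n=1$ and unitaries $U\in M_\vp$.
\item[(B)] $M$ is a direct integral of type III$_1$ factors, and $M_\vp'\cap M$ is the centre of $M$. Here we allow all $n$ and all unitaries $U\in M\otimes M_n$.
\end{itemize}
Give $M\otimes M_n$ a faithful product state $\vp\otimes\psi$. We denote this state and its vector again by $\vp$ and $\xi$. Let $Z\subseteq\cA$ be the centre of $M_\vp$, and let $Q=Z'\cap(M\otimes M_n)$. In both cases $Q$ has centre $Z$, and it contains $\cA$ and the allowed unitaries. Let $E$ and $E_Q$ be the $\vp$-preserving conditional expectations onto $Z$ and $Q$.

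Consider words $a_0V^{\pm1}a_1\cdots V^{\pm1}a_r$ in a unitary $V$, with $r\geq1$ and $a_i\in Q$. We call such a word {\em reduced} if $E(a_i)=0$ whenever $a_i$ stands between opposite powers of $V$.

\begin{lem}\label{free}
There is a sequence of allowed unitaries $V_l$ such that $\|[V_l,\xi]\|\to0$ and every reduced word in $V_l$ tends weakly to $0$.
\end{lem}
\prf Write each inner letter as $E(a_i)+(a_i-E(a_i))$. As $Z$ is central in $Q$, it is enough to treat the words $a_0V^{k_1}a_1\cdots V^{k_r}a_r$ with $k_i\neq0$ and $E(a_i)=0$ for $0<i<r$. As $a_0$ is arbitrary, we need only make their $\vp$-values tend to $0$.

Fix finitely many such words and a tolerance, and disintegrate $(Q,\vp)$ over $Z$ into factors $(Q_s,\vp_s)$. In case (A), the centralizer of $\vp_s$ is an irreducible II$_1$ subfactor. By part 4 of theorem~\ref{known}, it contains a unitary for which the $\vp_s$-values of the words are within the tolerance. In case (B), $Q_s$ is of type III$_1$. Use part 2 to approximate $\vp_s$ by a state with irreducible centralizer, and apply part 4 to that state. This gives the same conclusion, with a unitary whose commutator with $\xi_s$ is within the tolerance too. A measurable choice of these unitaries gives an allowed $V$.

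Now let the letters run through a countable strongly dense subset of the unit ball of $Q$, or of $Q\cap\ker E$, and diagonalize. Since $[V_l,\xi]\to0$, the sequence $(V_l)$ defines an element of every Ocneanu ultrapower of $Q$. Multiplication there is strongly continuous on bounded sets, so the conclusion extends to all letters.\qed

\section{Von Neumann algebras}\label{s6}
We will split a normal state into pieces with small $\rho_{x,\eps}$, while almost preserving $\Gamma$. For an integer $K\geq1$, put
\[
g(t)=t+t^2+\cdots+t^K,\qquad f(t)=\kappa^{-1}g(t)^2=\sum_{k=2}^{2K}c_kt^k,
\]
where $\kappa>0$ is chosen so that $\sum c_k^2=1$. Then
\begin{equation}\label{poly}
\kappa^2\geq K^3/2,\qquad f(t)\,t^{-2K-2}=f(t^{-1}).
\end{equation}
The {\em random unitary} of a partition $\cP=\{q_i\}$ in $\cA$ is $u=\sum\theta_iq_i$, where the $\theta_i$ are independent and uniformly distributed on the $(2K+1)$th roots of unity. We write $\EE$ for the average over such finite probability spaces. We drop the index from $V_l$, and all limits are as $l\to\infty$.

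\begin{lem}\label{value}
Let $\zeta$ be a unit vector, let $c,c',R\in Q$ be unitaries, and put $X=cV^{\pm1}c'$ and $\eta=\zeta f(uX)R$. Then
\[
\limsup\,|\EE\ip{T\eta}{\eta}-\ip{T\zeta}{\zeta}|\leq2\,(2K)!\;\nu(\zeta,\cP)^{1/2}.
\]
\end{lem}
\prf For $I=(i_1,\ldots,i_k)$, let $Y_I=q_{i_1}X\cdots q_{i_k}X$ and $\zeta_I=\zeta Y_IR$. Write $I\sim J$ if $J$ is a rearrangement of $I$. Averaging over the phases gives
\[
\EE\ip{T\eta}{\eta}=\sum_kc_k^2\sum_{|I|=k}\ \sum_{J\sim I}\ip{T\zeta_I}{\zeta_J}.
\]
Put $t_i=E(c'q_ic'^*)\in Z$, so that $\sum t_i=1$. The middle of $Y_IY_J^*$ is $q_{i_k}q_{j_k}$, which vanishes unless $i_k=j_k$. For $k>1$ write
\[
Xq_{i_k}X^*=t_{i_k}+cV^{\pm1}(c'q_{i_k}c'^*-t_{i_k})V^{\mp1}c^*.
\]
The second term contributes a reduced word to $Y_IY_J^*$. By induction on $k$,
\begin{equation}\label{orth}
Y_IY_J^*\longrightarrow\delta_{IJ}\,q_{i_1}t_{i_2}\cdots t_{i_k}\quad\mbox{weakly}.
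\end{equation}

Take any $\beta>\nu(\zeta,\cP)^{1/2}$. Choose $a_i,d_i\in M$ with $|b-a_i|^2\leq d_i$ and $\sum\om_{\zeta q_i}(d_i)<\beta^2$. For $a\in M$ we have $\ip{a\zeta_I}{\zeta_J}=\ip{a\zeta Y_IY_J^*}{\zeta}$. So, for each $k$, (\ref{orth}) and (\ref{schw}) give
\[
\sum_{I\sim J}\ip{a_{i_1}\zeta_I}{\zeta_J}\to\sum_i\ip{a_i\zeta q_i}{\zeta q_i},\qquad
\limsup\sum_I\|(T-a_{i_1})\zeta_I\|^2\leq\beta^2,
\]
while $\sum_J\|\zeta_J\|^2=1$. Each $I$ has at most $k!$ rearrangements. Hence replacing $a_{i_1}$ by $T$ in the first sum changes it by at most $k!\,\beta$ in the limit. By (\ref{schw}) again, $\sum_i\ip{a_i\zeta q_i}{\zeta q_i}$ is within $\beta$ of $\sum_i\ip{T(\zeta q_i)}{\zeta q_i}=\ip{T\zeta}{\zeta}$.\qed

The triangle inequality bounds the commutator of a $k$th power with $\xi$ by a multiple of $k$. Freeness improves this to $\sqrt{k}$.

\begin{lem}\label{walk}
Let $u_0\in Q$ be unitary, $W=Vu_0$ and $y\in M\otimes M_n$. Then for $k\geq1$,
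\[
\lim\|y[W^k,\xi]\|^2\leq k\,\|E(y^*y)\|\,\|[u_0,\xi]\|^2.
\]
Moreover, for any fixed vector $\zeta$ and any $a\in Q$ with $E(a)=0$,
\[
\lim\|g(W)\zeta\|^2=\lim\|g(W)^*\zeta\|^2=K\|\zeta\|^2,\qquad\lim\|g(W)^*af(W)\xi\|^2=K\|a\xi\|^2.
\]
\end{lem}
\prf Write $u_0\xi u_0^*=\gamma\xi+\xi^\circ$, with $\xi^\circ\in\overline{Q\xi}\ominus\overline{Z\xi}$. In each fibre over $Z$, $\gamma$ equals $\ip{\Delta^{1/2}u_0\xi}{u_0\xi}$. Thus $\gamma\in Z$, $0\leq\gamma\leq1$ and $2\vp(1-\gamma)=\|[u_0,\xi]\|^2$.

We claim that $W^k\xi W^{-k}\to\gamma^k\xi$ weakly. Since $V\xi V^*-\xi\to0$, this follows by induction once we know that $W^{k-1}V\xi^\circ V^*W^{1-k}\to0$ weakly. Approximate $\xi^\circ$ by $a_0\xi$, where $a_0\in Q$ and $E(a_0)=0$. Then move $\xi$ to the right one letter at a time, using $\xi V^*-V^*\xi\to0$ and approximating $\xi u_0^*$ by $a_j\xi$ with $a_j\in Q$. Each approximation is chosen after the preceding ones, so the total error is as small as we wish in the limit. We arrive at
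\[
W^{k-1}Va_0V^*a_1V^*\cdots a_{k-1}V^*\xi,
\]
which is a reduced word applied to $\xi$. This proves the claim.

Lemma~\ref{free}, applied with the letter $E_Q(y^*y)-E(y^*y)$, also gives $\vp(W^{-k}y^*yW^k)\to\vp(y^*y)$. Therefore
\[
\|y[W^k,\xi]\|^2=\|y(W^k\xi W^{-k}-\xi)\|^2\longrightarrow2\vp\bigl(E(y^*y)(1-\gamma^k)\bigr).
\]
The first assertion follows from $1-\gamma^k\leq k(1-\gamma)$.

The limits involving $\zeta$ hold because $W^j\to0$ weakly for $j\neq0$. For the last one, consider the vectors $W^{-j}aW^k\xi$ with $j,k\geq1$. Their inner products are $\vp(W^{-k'}a^*W^{j'-j}aW^k)$. If $j\neq j'$, the word is reduced. If $j=j'$, we may replace $a^*a$ by $E(a^*a)$, and the limit is $\delta_{kk'}\vp(a^*a)$. So these vectors are asymptotically orthogonal, with norms tending to $\|a\xi\|$.\qed

For a normal state $\om$, let $G(\om)$ be the supremum of $\Gamma(\zeta,U)$ over all allowed $n$ and $U$, and all rows $\zeta$ with $\om_\zeta=\om$. Then $0\leq G\leq2$.

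\begin{prop}\label{step}
In cases {\rm (A)} and {\rm (B)}, this function satisfies the hypothesis of theorem~\ref{pure}, with $S$ the set of all normal states.
\end{prop}
\prf Fix $\om$, $x$ and $\eps$, and let $0<\delta<\min(1/2,\eps/8)$. It is enough to obtain (\ref{split}) with errors $O(\delta)$, where the constant depends only on $x$ and $\eps$.

{\em Step 1.} We find $n$, a product state on $M\otimes M_n$, a row $\zeta=e\zeta$ with $\om_\zeta=\om$, an allowed $U$, an element $y=ey$ of $M\otimes M_n$ and an integer $K$ such that $\Gamma(\zeta,U)>G(\om)-3\delta$ and
\begin{equation}\label{data}
\|\zeta-y\xi\|\leq\delta,\qquad\|y\|^2\leq\delta^2K,\qquad K\,\|E(y^*y)\|\,\|[U,\xi]\|^2\leq\delta^2.
\end{equation}
Start with $\zeta$ and $U$ such that $\Gamma(\zeta,U)>G(\om)-\delta$, and take $y_0=ey_0$ with $\|\zeta-y_0\xi\|\leq\delta$. In case (A) we have $[U,\xi]=0$, so $y=y_0$ and any large $K$ will do. In case (B), apply lemma~\ref{amp}, and pass to $\zeta\otimes P_m$, $U_m$ and $y=y_0\otimes P_mD_m^{-1/2}$. This changes $\Gamma$ by at most $2\delta$ and preserves the first condition. Moreover $\|y\|^2=O(m)$ and $\|E(y^*y)\|\leq\|y_0\|^2$. Thus (\ref{data}) holds with $K=\lceil m^{3/2}\rceil$ for large $m$.

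{\em Step 2.} By lemma~\ref{good}, choose $\cP$ so that the bound in lemma~\ref{value} is less than $\delta$ for both $\zeta$ and $\zeta U$. Let $u,u'$ be independent copies of its random unitary, and put
\[
v=Uu'U^*,\qquad w=uVv,\qquad\eta=\zeta f(w),\qquad U'=w^{-2K-2}.
\]
The unitary $U'$ is allowed. Multiplying $u$ by a $(2K+1)$th root of unity does not change its distribution, so the cross terms between different powers of $w$ have mean zero. In particular, $\EE\,\om_\eta=\om$. By (\ref{poly}),
\[
\eta U'=\zeta f(w^{-1})=(\zeta U)\,f(u'^*X)\,U^*,\qquad\mbox{where }X=U^*V^*u^*U.
\]
Apply lemma~\ref{value} to $\eta$ with $u'$ fixed, and to $\eta U'$ with $u$ fixed. For large $l$ we obtain
\begin{equation}\label{keep}
\EE\,\Gamma(\eta,U')>\Gamma(\zeta,U)-2\delta>G(\om)-5\delta.
\end{equation}

{\em Step 3.} Put $W=u^*wu=Vvu$, $y_1=yu$ and $\eta_1=y_1f(W)\xi$. The vector $\eta_1$ is a row. Since $u$ commutes with $\xi$,
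\[
\eta u-\eta_1=(\zeta-y\xi)f(w)u-y_1[f(W),\xi].
\]
The first term has mean square norm $\|\zeta-y\xi\|^2\leq\delta^2$. That of the second is $\sum_kc_k^2\,\EE\|y_1[W^k,\xi]\|^2$. Now $E(y_1^*y_1)=E(y^*y)$ and $\|[vu,\xi]\|\leq2\|[U,\xi]\|$. By lemma~\ref{walk} and (\ref{data}), this sum has limit at most $8\delta^2$. Hence, for large $l$,
\begin{equation}\label{close}
\EE\|\eta u-\eta_1\|^2\leq16\delta^2.
\end{equation}

{\em Step 4.} Fix the values of $u$ and $u'$, and write $f,g$ for $f(W),g(W)$. Let $\xi_0=e\xi_0$ be a row representing $\vp|_M$. For any contraction $r\in M\otimes M_n$,
\[
|\ip{\eta_1}{\xi_0r}|\leq\kappa^{-1}\|g\xi\|\,\|g^*y_1^*\xi_0\|.
\]
By lemma~\ref{walk}, (\ref{poly}) and (\ref{data}), the right side has limit at most $\kappa^{-1}K\|y\|\leq\sqrt2\,\delta$. So for large $l$, the canonical vectors of $\om_{\eta_1}$ and $\vp$ in $H$ have inner product at most $2\delta$. The Powers--St{\o}rmer inequality gives $\|\om_{\eta_1}-\vp\|\geq\|\eta_1\|^2+1-4\delta$. For the support $s\in M$ of $(\om_{\eta_1}-\vp)_+$, this says that
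\begin{equation}\label{small}
\om_{\eta_1}(1-s)+\vp(s)\leq2\delta.
\end{equation}

Next, take a selfadjoint $\lambda\in Z$ with $\|\lambda\|\leq\|x\|$ and $E(y^*xy)=\lambda E(y^*y)$. The element
\[
a=E_Q(y_1^*xy_1)-\lambda E_Q(y_1^*y_1)
\]
satisfies $E(a)=0$ and $\|a\xi\|\leq4\|x\|\,\|y\|$, because $\|y_1\xi\|=\|y\xi\|\leq2$. For a partition $\{z_j\}$ in $Z$ and real numbers $\lambda_j$, put $a_j=z_jy_1^*(x-\lambda_j)y_1z_j$. The $z_j$ commute with $W$ and $\xi$, so
\[
\ip{(x-\lambda_j)\eta_1z_j}{\eta_1z_jr}=\kappa^{-1}\ip{g^*a_jf\xi}{z_jg\xi r}.
\]
Every positive functional dominated by $\om_{\eta_1z_j}$ is given by a right contraction $r$. The vectors $g^*a_jf\xi$ are mutually orthogonal. Hence, by the Cauchy--Schwarz inequality,
\[
\sum_j\mu(\om_{\eta_1z_j},x-\lambda_j)\leq\kappa^{-1}\Bigl\|g^*\Bigl(\sum_ja_j\Bigr)f\xi\Bigr\|\,\|g\xi\|.
\]
If the partition is refined and $\sum\lambda_jz_j\to\lambda$ in norm, then $\sum a_j\to a$ strongly. With $a$ in place of $\sum a_j$, lemma~\ref{walk} shows that the right side has limit $\kappa^{-1}K\|a\xi\|\leq6\|x\|\delta$. So we may choose first $l$ and then $\{z_j\}$, the same for the finitely many values of $(u,u')$, so that the left side is at most $(6\|x\|+1)\delta$. By (\ref{small}) and lemma~\ref{exc},
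\[
\sum_j\rho_{x,\eps}(\om_{\eta_1z_j})=O(\delta).
\]

{\em Step 5.} We have $\om_{\eta z_j}=\om_{\eta uz_j}$, and so
\[
\sum_j\|\om_{\eta z_j}-\om_{\eta_1z_j}\|\leq\|\eta u-\eta_1\|\,(\|\eta\|+\|\eta_1\|).
\]
By (\ref{close}), it follows that $\EE\sum_j\rho_{x,\eps}(\om_{\eta z_j})=O(\delta)$. Also $\om=\EE\sum_j\om_{\eta z_j}$. Finally, $\Gamma(\eta,U')=\sum_j\Gamma(\eta z_j,U')$, since $z_j$ commutes with $U'$ and its right action commutes with $T$. Normalizing the nonzero vectors $\eta z_j$ and using (\ref{keep}), we get the required convex combination.\qed

\begin{prop}\label{inM}
In cases {\rm (A)} and {\rm (B)}, we have $T\in M$ and $b=T$.
\end{prop}
\prf If $G>c>0$ somewhere, then by theorem~\ref{pure} and (\ref{gap}) the closed set $\{o\geq c\}$ contains a pure state. This is impossible, so $G=0$. Thus $T$ commutes with the right action of $M$ in case (B), and with that of $M_\vp$ in case (A).

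In case (A), let $x\in M$ have its modular Arveson spectrum in an interval shorter than the gap at $0$. Such elements span a weakly dense subspace of $M$. Both $x^*M_\vp x$ and $xM_\vp x^*$ lie in $M_\vp$. So in the polar decomposition $x=v|x|$ we have $|x|\in M_\vp$, $v^*M_\vp v\subseteq M_\vp$ and $e=vv^*\in M_\vp$. The operator
\[
T'\zeta=\bigl(T(\zeta v)\bigr)v^*+\bigl(T(\zeta(1-e))\bigr)(1-e)
\]
is again the value of an extension at $b$. Like $T$, it commutes with the right action of $eM_\vp e+(1-e)M_\vp(1-e)$. This algebra contains a maximal abelian subalgebra of $M$, by theorem~\ref{known}. Applying proposition~\ref{T} to that subalgebra, we get $T'=T$, whence $T(\zeta v)=(T\zeta)v$. So $T$ commutes with the right action of $M$ in this case too.

Therefore $T\in M$. By lemma~\ref{env}, $\om(\pm T)\leq\overline{\om}(\pm b)$ for every normal state $\om$. The normal states are weak$^*$ dense, so by upper semicontinuity this holds for all states. For pure $\om$ it reads $\om(T)=\om(b)$.\qed

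We can now prove the main result.

\begin{thm}\label{main}
Assume $\cov$. Then every von Neumann algebra with separable predual is perfect.
\end{thm}
\prf Disintegrate $M$ into factors. On the fibres not of type I, choose states as in parts 1 and 2 of theorem~\ref{known}. The conditions on these states are Borel, so by von Neumann's selection theorem the choice can be made measurably. Group the lacunary fibres according to the size of the gap. This writes $M$ as a countable direct sum of algebras $M_k$, each of which is of type I or falls under (A) or (B).

The type I summand is injective, and hence perfect (\cite{ar}). The others are perfect by proposition~\ref{inM}. So for $b\in M_c$ there is an $a\in M$ that agrees with $b$ on $\bigcup_kP(M_k)$. This set determines the order of $M$. Its closed convex hull is therefore the state space, and by Milman's theorem it is dense in $P(M)$. By continuity, $b=a$.\qed

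A unital subalgebra $A$ that separates the pure states of a $C^*$-algebra $B$ satisfies $A\subseteq B\subseteq A_c$ (\cite{sh}, \cite{as}). This gives the following case of the Stone--Weierstrass problem.

\begin{cor}
Assume $\cov$. Let $M$ be a unital $C^*$-subalgebra of a unital $C^*$-algebra $B$, and suppose that $M$ is isomorphic to a von Neumann algebra on a separable Hilbert space. If $M$ separates the pure states of $B$, then $M=B$.
\end{cor}

\section{The Calkin algebra}
Let $Q$ now be the Calkin algebra of $\bigoplus_nH_n$, where $\dim H_n=n!$. Let $C=\prod B(H_n)/\bigoplus B(H_n)$ be its block diagonal subalgebra, and $\Phi:Q\to C$ the map that keeps the diagonal blocks $x_n$ of an operator $x$. For $x\in Q_+$, put
\[
t(x)=\limsup_n\mathrm{tr}(x_n),
\]
where the traces are normalized.

\begin{lem}\label{thin}
For every pure state $\om$ of $Q$ and every $\eps>0$, there is a positive contraction $e$ with $\om(e)=1$ and $t(e)<\eps$.
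\end{lem}
\prf The support $p\in Q^{**}$ of $\om$ is a minimal projection. It is the limit of a decreasing net of positive contractions $e_i\in Q$ with $\om(e_i)=1$. The states $x\mapsto\lim\mathrm{tr}(x_n)$, with limits along free ultrafilters, form a compact set $\mathcal{T}$, and $t(x)=\max_{\tau\in\mathcal{T}}\tau(x)$.

Each $\tau\in\mathcal{T}$ is invariant under conjugation by the unitaries of $C$, and $C$ contains a unital copy of $M_k$ for every $k$. The average of $upu^*$ over the unitary group of $M_k$ has norm at most $1/k$. Hence $\tau(p)=0$, and Dini's theorem gives $t(e_i)\to0$.\qed

\begin{thm}\label{calkin}
Assume the continuum hypothesis. Then $Q_c$ contains a projection that is not in $Q$. In particular, the Calkin algebra is not perfect.
\end{thm}
\prf Enumerate $Q_+$ as $\{x_\alpha:\alpha<\om_1\}$. As the blocks are finite dimensional, every infinite set of indices has an infinite subset on which a given operator is block diagonal modulo the compacts. So there is a strictly decreasing family of central projections $r_\alpha\in C$, given by infinite sets of indices, with
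\[
r_\alpha x_\alpha r_\alpha=r_\alpha\Phi(x_\alpha).
\]
We construct projections $b_\beta\in C$, starting with $b_0=0$, such that for all $\gamma<\beta$,
\begin{equation}\label{tower}
b_\beta r_\beta=0,\qquad b_\beta(1-r_\gamma)=b_\gamma,\qquad\|b_\beta r_\gamma\Phi(x_\gamma)b_\beta\|\leq t(x_\gamma).
\end{equation}

Suppose that $b_\beta$ has been defined. For a random unit vector $v\in H_n$ and $x\in B(H_n)$, the mean square of $\ip{xv}{v}-\mathrm{tr}(x)$ is at most $\|x\|^2/n!$. Since $\beta$ is countable, we can choose unit vectors $v_n\in H_n$ with
\[
\ip{(x_\gamma)_nv_n}{v_n}-\mathrm{tr}((x_\gamma)_n)\to0\qquad\mbox{for all }\gamma\leq\beta.
\]
Let $p$ be the product of $r_\beta-r_{\beta+1}$ with the projection onto the span of the $v_n$. Then $p\neq0$, and both $b_\beta$ and $b_\beta+p$ satisfy the requirements on $b_{\beta+1}$. Choose one of them for which
\begin{equation}\label{diag}
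b_{\beta+1}-b_\beta\neq x_\beta(r_\beta-r_{\beta+1}).
\end{equation}
At a limit ordinal $\beta$ there are countably many conditions (\ref{tower}), and any finitely many are met by $b_\alpha$ for large $\alpha<\beta$. Choose such a solution of the first $k$ conditions and represent it by a sequence of projections. It meets those conditions within $1/k$ at all indices $n\geq n_k$, where $n_1<n_2<\cdots$. Use it for $n_k\leq n<n_{k+1}$. The resulting sequence defines $b_\beta$.

The $b_\beta$ increase to a projection $b\in Q^{**}$. By (\ref{tower}), $b-b_\gamma=br_\gamma$ and
\[
\|(b-b_\gamma)x_\gamma(b-b_\gamma)\|\leq t(x_\gamma).
\]
Given a pure state $\om$ and $\eps>0$, take $e=x_\gamma$ as in lemma~\ref{thin}. Then $\|(b-b_\gamma)e^{1/2}\|\leq\sqrt\eps$, so every state $\psi$ satisfies
\[
\psi(b-b_\gamma)^{1/2}\leq\sqrt\eps+\psi(1-e)^{1/2}.
\]
On the neighbourhood $\{\psi:\psi(1-e)<\eps\}$ of $\om$, the function $b$ is therefore within $4\eps$ of the continuous function $b_\gamma$. Hence $b$ is continuous on $P(Q)$, and as it is a projection, $zb\in Q_c$.

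If $zb$ belonged to $Q$, it would equal $zx_\beta$ for some $\beta$. But $b(r_\beta-r_{\beta+1})=b_{\beta+1}-b_\beta$, and the atomic representation of $Q$ is faithful. This contradicts (\ref{diag}).\qed

\begin{thebibliography}{99}
\bibitem{aap} Akemann, C. A., Anderson, J. \& Pedersen, G. K. : Diffuse sequences and perfect $C^*$-algebras, {\em Trans.\ Amer.\ Math.\ Soc.}, 298(1986), 747--762.
\bibitem{exc} Akemann, C. A., Anderson, J. \& Pedersen, G. K. : Excising states of $C^*$-algebras, {\em Canad.\ J.\ Math.}, 38(1986), 1239--1260.
\bibitem{as} Akemann, C. A. \& Shultz, F. W. : Perfect $C^*$-algebras, {\em Mem.\ Amer.\ Math.\ Soc.}, 55(1985), no.~326.
\bibitem{aw} Akemann, C. A. \& Weaver, N. : $B(H)$ has a pure state that is not multiplicative on any masa, {\em Proc.\ Natl.\ Acad.\ Sci.\ USA}, 105(2008), 5313--5314.
\bibitem{ab} Anderson, J. \& Bunce, J. W. : Stone--Weierstrass theorems for separable $C^*$-algebras, {\em J.\ Operator Theory}, 6(1981), 363--374.
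\bibitem{ar} Archbold, R. J. : On perfect $C^*$-algebras, {\em Proc.\ Amer.\ Math.\ Soc.}, 97(1986), 413--417.
\bibitem{co} Connes, A. : Une classification des facteurs de type III, {\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.}, 6(1973), 133--252.
\bibitem{fa} Farah, I. : {\sl Combinatorial Set Theory of $C^*$-algebras}, Springer, 2019.
\bibitem{ha} Haagerup, U. : Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$, {\em Acta Math.}, 158(1987), 95--148.
\bibitem{hi} Houdayer, C. \& Isono, Y. : Free independence in ultraproduct von Neumann algebras and applications, {\em J.\ London Math.\ Soc.}, 92(2015), 163--177.
\bibitem{hm} Houdayer, C. \& Marrakchi, A. : The classification of flows on II$_1$ factors and Connes' bicentralizer problem, arXiv:2609.11462.
\bibitem{po1} Popa, S. : On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors, {\em Invent.\ Math.}, 65(1981), 269--281.
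\bibitem{po2} Popa, S. : The commutant modulo the set of compact operators of a von Neumann algebra, {\em J.\ Funct.\ Anal.}, 71(1987), 393--408.
\bibitem{po3} Popa, S. : Free-independent sequences in type II$_1$ factors and related problems, {\em Ast\'erisque}, 232(1995), 187--202.
\bibitem{sa} Sakai, S. : On the Stone--Weierstrass theorem of $C^*$-algebras, {\em T\^ohoku Math.\ J.}, 22(1970), 191--199.
\bibitem{sh} Shultz, F. W. : Pure states as a dual object for $C^*$-algebras, {\em Comm.\ Math.\ Phys.}, 82(1982), 497--509.
\bibitem{ta} Takesaki, M. : {\sl Theory of Operator Algebras I, II}, Springer, 2002, 2003.
\bibitem{zh} Zhou, S. : A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA, arXiv:2611.24787.
\end{thebibliography}
\end{document}
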